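\documentclass[leqno,12pt]{article}
\usepackage{amsmath, amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{problem}[theorem]{\indent\sc Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\indent\sc Definition}
\newtheorem{example}[theorem]{\indent\sc Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\title{\uppercase{Compressed Polytopes and Spaces of Numerical Index One}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
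We show that a $d$-dimensional normed space of numerical index one has
Banach--Mazur distance at least $0.68\sqrt d$ from Hilbert space. This
answers a question of Kadets, Mart\'in and Pay\'a. Over the reals the
unit ball of such a space is a compressed polytope, and the proof uses
the lattices that come with it. Over the complex numbers we classify
the spaces: all of them come from perfect graphs, and the distance is
exactly $\sqrt d$. As an application, we extend Lov\'asz's inequality
for perfect graphs, up to a constant, to all centrally symmetric
compressed polytopes.
\end{abstract}

\section{Introduction}

A normed space has numerical index one if the norm of every operator on
it equals the numerical radius. The basic examples are $\ell_1^d$ and
$\ell_\infty^d$, and Reisner \cite{Rei} described the real examples
with a $1$-unconditional basis in terms of perfect graphs. By John's
theorem \cite{J}, every $d$-dimensional space is within Banach--Mazur
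distance $\sqrt d$ of $\ell_2^d$, and the two basic examples attain
this bound. Oikhberg \cite{O} proved that numerical index one forces a
distance of at least $c\,d^{1/4}$. In their survey \cite{KMP}, Kadets,
Mart\'in and Pay\'a asked whether it forces a distance of at least
$c\sqrt d$, and we know of no improvement on Oikhberg's exponent since.
In this paper we answer their question affirmatively, for both real and
complex scalars.

Our starting point is Sullivant's characterization of compressed
polytopes \cite{Sul}. A lattice polytope has only unimodular pulling
triangulations exactly when it has lattice width one in every facet
direction, and exactly when it is an integral section of a cube. The
unit ball of a real space of numerical index one is a polytope of this
kind. Its vertices and its facet normals therefore generate two
lattices which are dual up to a known index. If the polytope were
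round, both lattices would have short generators, and their Voronoi
cells would make the polytope and its polar too large for Santal\'o's
inequality. In the complex case there is no lattice, and sections of
the cube are replaced by sections of a polydisc. These turn out to be
so rigid that the spaces can be listed.

The paper is arranged as follows. In Section 2 we state the main
theorem, prove its real case, and extend the argument to lattice
polytopes of any facet width. In Section 3 we classify the complex
spaces and deduce the complex case. Section 4 applies the method to
isometric copies of $\ell_1^k$, and ends with the question of the best
real constant, which we have not determined.

\section{Compressed polytopes and the Euclidean ball}

Throughout, $X$ is a real or complex normed space of dimension $d$. We
write $B$ and $B^*$ for the unit balls of $X$ and $X^*$, and $V$ and
$A$ for their sets of extreme points. Background on convex bodies can
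be found in \cite{Sch}.

\begin{definition}
The space $X$ has \emph{numerical index one} if every linear operator
$T$ on $X$ satisfies
$$\|T\| = \sup\{ |y(Tx)| : x \in X,\ y \in X^*,\ \|x\| = \|y\| = y(x) = 1\}.$$
\end{definition}

We use this notion only through a theorem of McGregor \cite{McG}: $X$
has numerical index one if and only if
\begin{equation}\label{eq:mcg}
|a(v)| = 1 \quad \mbox{for all } a \in A \mbox{ and } v \in V.
\end{equation}
Note that this condition is symmetric in $X$ and $X^*$.

\begin{definition}
The \emph{Banach--Mazur distance} $\dist(X,\ell_2^d)$ is the least
$\lambda$ such that $E \subseteq B \subseteq \lambda E$ for the unit
ball $E$ of some inner product norm $|\cdot|$. Equivalently, it is the
minimum over such norms of $\max_{v \in V}|v| \cdot \max_{a \in A}|a|$,
where functionals are measured in the dual norm.
\end{definition}

The main result of the paper is this.

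\begin{theorem}\label{thm:main}
Let $X$ be a $d$-dimensional space of numerical index one.
\begin{enumerate}
\item If $X$ is real, then
$\frac{2}{\sqrt{\pi e}}\sqrt d \leq \dist(X,\ell_2^d) \leq \sqrt d$.
\item If $X$ is complex, then $\dist(X,\ell_2^d) = \sqrt d$.
\end{enumerate}
\end{theorem}

The upper bounds are John's, and $2/\sqrt{\pi e} > 0.68$. For the rest
of this section $X = \rr^d$ is real and satisfies (\ref{eq:mcg}). An
element of $V$ is determined by its signs on a basis chosen from $A$,
so $V$ is finite, and likewise $A$ is finite. Each $a \in A$ takes odd
values on the affine lattice generated by $V$, and hence only the
values $\pm 1$ on the lattice points of $B$. Thus $B$ is compressed, by
condition (2) of \cite[Theorem 2.4]{Sul}. Our first lemma is
Sullivant's computation of the volume of a pulling simplex, carried out
for $B$ and $B^*$ together.

\begin{lemma}\label{lem:det}
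The groups $L$ and $L'$ generated by $V$ and $A$ are lattices, and
$\det L \cdot \det L' = 2^{d-1}$.
\end{lemma}

\begin{proof}
Each group spans $\rr^d$ and pairs integrally with a spanning set, so
it is a lattice. The product $\det L \cdot \det L'$ is $|\det G|$,
where $G$ is the integer matrix of pairings between a basis of $L'$ and
a basis of $L$. Since every $a(v)$ is odd, $G$ has rank at most one
modulo $2$. Hence $2^{d-1}$ divides $\det G$.

Now take a flag of faces $F_0 \subset \cdots \subset F_{d-1}$ of $B$,
with $\dim F_k = k$. Let $v_0 = F_0$, and let $v_k$ be a vertex of
$F_k$ outside $F_{k-1}$. Let $a_0 \in A$ equal $1$ on $F_{d-1}$. For
$1 \leq k \leq d-1$ let $a_k \in A$ equal $1$ on $F_{k-1}$ but not at
$v_k$, so that $a_k(v_k) = -1$. The values of
$a_0, a_0 - a_1, \ldots, a_0 - a_{d-1}$ at $v_0, \ldots, v_{d-1}$ form
a triangular matrix with diagonal $1, 2, \ldots, 2$. Hence $\det G$
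divides $2^{d-1}$.
\end{proof}

The second lemma turns short lattice vectors into a lower bound for a
volume. It is elementary, and was suggested by the use of Voronoi cells
in the reverse Minkowski theorem of Regev and Stephens-Davidowitz
\cite{RS}.

\begin{lemma}\label{lem:vor}
Let $S$ be a subset of a lattice $\cL \subset \rr^d$, with $|s| \leq R$
for all $s \in S$. Then
$$\vol\{ y : \langle y, s\rangle \leq 1 \mbox{ for all } s \in S\}
\geq (2/R^2)^d \det \cL.$$
\end{lemma}

\begin{proof}
The Voronoi cell
$D = \{ g : \langle g,z\rangle \leq |z|^2/2 \mbox{ for all } z \in \cL\}$
tiles $\rr^d$ by lattice translations, so its volume is $\det \cL$. The
set in question contains $(2/R^2)D$.
\end{proof}

Let $\omega_d$ be the volume of the Euclidean unit ball. Santal\'o's
inequality \cite{Sch} and Stirling's formula give, for every centrally
symmetric convex body $K$ with polar $K^\circ$,
\begin{equation}\label{eq:san}
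\vol(K)\,\vol(K^\circ) \leq \omega_d^2 \leq
\frac{1}{\pi d}\left(\frac{2\pi e}{d}\right)^d.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $\lambda = \dist(X,\ell_2^d)$, and choose coordinates in which
$E \subseteq B \subseteq \lambda E$ for the standard ball $E$. Then
$|v| \leq \lambda$ on $V$ and $|a| \leq 1$ on $A$. Lemma \ref{lem:vor},
applied to $V \subset L$ and to $A \subset L'$, gives
$$\vol(B^*) \geq (2/\lambda^2)^d \det L, \qquad \vol(B) \geq 2^d \det L'.$$
By Lemma \ref{lem:det}, the product of the two volumes is at least
$\frac12 (8/\lambda^2)^d$. Comparing with (\ref{eq:san}),
$$\lambda^{2d} \geq \frac{\pi d}{2}\left(\frac{4d}{\pi e}\right)^d
\geq \left(\frac{4d}{\pi e}\right)^d. \qedhere$$
\end{proof}

At a small cost in the constant, we can drop central symmetry and allow
wider facets. We say that a full-dimensional polytope with vertices in
a lattice $\cL$ has \emph{facet width at most $w$} if the maximum and
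minimum on it of each primitive facet normal $a \in \cL^*$ differ by at
most $w$. Compressed polytopes are the case $w = 1$.

\begin{theorem}\label{thm:width}
Let $P \subset \rr^d$ be a lattice polytope of facet width at most $w$.
If $x + E \subseteq P \subseteq x' + \lambda E$ for an ellipsoid $E$
centered at the origin, then $\lambda^2 \geq 2d/(\pi e w)$.
\end{theorem}

\begin{proof}
We may take $E$ to be the standard ball. Put $K = P - P$. Differences
of vertices of $P$ have length at most $2\lambda$, so Lemma
\ref{lem:vor} gives $\vol(K^\circ) \geq (2\lambda^2)^{-d}\det \cL$.

Let $a$ be a primitive facet normal. As $x + E \subseteq P$, we have
$2|a| \leq w$, and the facet inequality of $a$ has slack at least $|a|$
at $x$. For $g$ in the Voronoi cell $D$ of $\cL^*$ we have
$|\langle a,g\rangle| \leq |a|^2/2 \leq w|a|/4$. Therefore
$x + (4/w)D \subseteq P$. It follows that $K \supseteq (8/w)D$ and
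$\vol(K) \geq (8/w)^d/\det \cL$. Now (\ref{eq:san}) gives
$4/(w\lambda^2) \leq 2\pi e/d$.
\end{proof}

\begin{example}
For an integer $1 \leq k \leq \sqrt d$, the lattice polytope
$\{x \in [-1,1]^d : \sum |x_i| \leq k\}$ has facet width at most $2k$.
It lies between the balls of radii $k/\sqrt d$ and $\sqrt k$, whose
ratio is $\sqrt{d/k}$. So Theorem \ref{thm:width} has the right order
for all $w \leq 2\sqrt d$.
\end{example}

\section{Characterization of the complex spaces}

In this section $X$ is complex. We use the standard facts about
semialgebraic sets in \cite[Chapter 2]{BCR}. Such a set has finitely
many connected components and is a finite union of connected analytic
manifolds. Its dimension does not increase under a semialgebraic map,
and is at most the dimension of the image plus the largest dimension of
a fiber. Our goal is the following:

\begin{theorem}\label{thm:class}
A complex space of dimension $d$ has numerical index one if and only if
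it is isometric to $\cc^d$ with the norm
$$\|x\| = \max_C \sum_{k \in C} |x_k|,$$
where $C$ ranges over the maximal cliques of a perfect graph on
$[d] = \{1, \ldots, d\}$ in which every maximal clique meets every
maximal stable set.
\end{theorem}

The same graphs appear in Reisner's work \cite{Rei}, where a
$1$-unconditional basis is assumed. The point here is that such a basis
always exists. This is false over the reals.

\begin{example}
The polytope $\{x \in [-1,1]^6 : \sum x_i = 0\}$ has only $\pm 1$
vertices, so it is the ball of a real space of numerical index one. Its
linear symmetry group is $S_6 \times \{\pm 1\}$, which has no subgroup
isomorphic to $\{\pm 1\}^5$. So this space has no $1$-unconditional
basis.
\end{example}

We prove Theorem \ref{thm:class} in a sequence of lemmas, all of which
assume (\ref{eq:mcg}). Each has a dual version, obtained by exchanging
$X$ and $X^*$.

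If $|y(v)| = 1$ for all $v \in V$, then $y$ is an extreme point of
$B^*$, because $V$ spans $X$ and the disc is strictly convex. Therefore
\begin{equation}\label{eq:alg}
A = \{ y \in X^* : |y(v)| = 1 \mbox{ for all } v \in V\}.
\end{equation}
So $A$ is a compact real algebraic set, and the same holds for $V$.
Each has finitely many components, and these are invariant under
multiplication by scalars of modulus one.

\begin{lemma}\label{lem:rank}
If $v$ and $v'$ lie in the same component of $V$, then $a(v')/a(v)$ is
constant as $a$ ranges over any component of $A$.
\end{lemma}

\begin{proof}
Write $A$ as a finite union of connected analytic manifolds, and let
$M$ be one of them. The functions $\hat x(a) = a(x)$ on $M$, for
$x \in X$, and their complex conjugates generate a finitely generated
$\cc$-algebra $R$. It is a domain, since it consists of analytic
functions on a connected manifold. By a theorem of Rosenlicht
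\cite{Ros} (see also \cite{Sam}), for any such domain the group
$R^\times/\cc^\times$ is finitely generated, and so countable.

For $v \in V$ the function $\hat v$ is a unit of $R$, with inverse its
conjugate. Hence $v \mapsto \cc\hat v$ is a continuous map from $V$ to
a finite-dimensional projective space, with countable image. It is
therefore constant on components, and $a(v')/a(v)$ is constant on $M$.
This ratio is continuous on $A$ and takes finitely many values, so it
is constant on the components of $A$.
\end{proof}

For a linearly independent set $S$ of vectors, we write
$$T(S) = \Big\{\sum_{s \in S} \theta_s s : |\theta_s| = 1\Big\}.$$
The next proof is a peak function argument of the kind used for Shilov
boundaries.

\begin{lemma}\label{lem:torus}
Every component of $A$ has the form $T(C)$.
\end{lemma}

\begin{proof}
Let $A_0$ be a component, $Y$ its span, and $k = \dim Y$. By Lemma
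\ref{lem:rank}, the elements of $V$ restrict to $Y$ as the multiples of
modulus one of finitely many pairwise nonproportional linear forms
$z_1, \ldots, z_N$. We may assume that $z_1, \ldots, z_k$ is a basis of
$Y^*$. Then
$$D = B^* \cap Y = \{y \in Y : |z_j(y)| \leq 1 \mbox{ for all } j\}$$
is a section of a polydisc. By (\ref{eq:alg}), $A \cap Y$ is the set
where all $|z_j|$ equal $1$. If $N = k$, this set is a torus of the
required form. It is connected and contains $A_0$, so it equals $A_0$.

Suppose that $N > k$. Then $z_N = \sum_{j \leq k} \gamma_j z_j$ with at
least two $\gamma_j$ nonzero. So
$$p = z_1 \cdots z_k \Big( z_N \sum_{j \leq k} \bar\gamma_j/z_j - 1\Big)$$
is a nonzero polynomial on $Y$, and it vanishes on $A_0$.

Call $y \in D$ \emph{rigid} if the forms $z_j$ with $|z_j(y)| = 1$ span
$Y^*$. Every polynomial attains its maximum modulus on $D$ at a rigid
point. Indeed, take a maximizer with as many $|z_j|$ equal to $1$ as
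possible. If it is not rigid, these $z_j$ are constant on a complex
line through it. By the maximum principle the polynomial is constant on
that line, and we can follow the line until another $|z_j|$ reaches
$1$, a contradiction.

Fix $a \in A_0$. Choose a basis of $X$ from $V$, scaled so that $a$
equals $1$ on each member, and let $u$ be its average. Then $a$ is the
only point $b$ of $B^*$ with $\re b(u) = 1$. As $A \setminus A_0$ is
compact, there is a number $0 < r < 1$ with $\re b(u) \leq r$ on
$A \setminus A_0$.

We claim that every rigid $y$ with $|y(u)| > r$ lies in $A_0$. After
multiplying $y$ by a scalar of modulus one, we have $\re y(u) > r$. So
when $y$ is written as a convex combination of points of $A$, some
$a' \in A_0$ has positive weight. Whenever $v \in V$ and $|y(v)| = 1$,
strict convexity of the disc gives $a'(v) = y(v)$. Since $a' \in Y$ and
$y$ is rigid, $a' = y$. This proves the claim.

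At each rigid point, then, either $p = 0$ or $|y(u)| \leq r$. Hence
$$|p(y)|\,|y(u)|^n \leq r^n \max_D |p|
\quad \mbox{for all } y \in D \mbox{ and } n \geq 1.$$
But $D$ is a convex body in $Y$, so it has points $y$ near $a$ with
$p(y) \neq 0$ and $|y(u)| > r$. Letting $n \to \infty$ gives a
contradiction.
\end{proof}

Let $T(I)$ and $T(C)$ be components of $V$ and $A$. The trigonometric
polynomial $\sum_{e \in I, f \in C} \theta_e\theta_f f(e)$ has modulus
one everywhere. It is thus a unit in a ring of Laurent polynomials,
that is, a monomial. In other words,
\begin{equation}\label{eq:one}
\mbox{exactly one pair } (e,f) \in I \times C \mbox{ has } f(e) \neq 0,
\mbox{ and then } |f(e)| = 1.
\end{equation}
Let $\cI$ and $\cC$ be the families of sets $I$ and $C$ that describe
the components, and let $\cE$ and $\cF$ be their unions. These span $X$
and $X^*$. By (\ref{eq:one}), proportional elements of $\cE$ differ by
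a factor of modulus one. So we may assume that distinct elements of
$\cE$ are nonproportional, and likewise for $\cF$. We have
$$\|x\| = \max_{C \in \cC} \sum_{f \in C} |f(x)|, \qquad
\|y\| = \max_{I \in \cI} \sum_{e \in I} |y(e)|.$$

For a unit vector $x$, call $C$ \emph{tight} at $x$ if it attains the
first maximum. Tight sets $I$ at a unit functional are defined dually.
A \emph{representation} of $x$ is a convex combination
$$x = \sum_t \lambda_t v_t, \qquad \lambda_t > 0, \qquad
v_t = \sum_{e \in I_t} \theta_{t,e}\, e \in T(I_t).$$
By (\ref{eq:one}), $\sum_{f \in C}|f(v_t)| = 1$ for all $C$ and $t$. If
$C$ is tight at $x$, then equality holds in the triangle inequality for
each $f(x)$ with $f \in C$. Consequently,
\begin{equation}\label{eq:align}
f \in C,\ e \in I_t,\ f(e) \neq 0 \quad \Longrightarrow \quad
\theta_{t,e} f(e) \mbox{ is a positive multiple of } f(x).
\end{equation}

\begin{lemma}\label{lem:basis}
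There are a basis $e_1, \ldots, e_d$ of $X$ which is a union of members
of $\cI$, and a basis $f_1, \ldots, f_d$ of $X^*$ which is a union of
members of $\cC$, such that $f_k(e_l) = 0$ for $k \neq l$.
\end{lemma}

\begin{proof}
Choose nonzero linear forms $g_1, \ldots, g_m$ on $X$ which include all
of $\cF$, such that every proper subspace spanned by elements of $\cE$
lies in the kernel of some $g_j$. Put $q = g_1 \cdots g_m$. Let $x$ be
a unit vector with $q(x) \neq 0$. In any representation of $x$, the
union of the sets $I_t$ then spans $X$. Let $\cF(x)$ be the union of
the sets that are tight at $x$. Call $x$ \emph{bad} if there are
distinct $f, f' \in \cF(x)$ and $e \in \cE$ such that
$f(e)f'(e) \neq 0$ and
\begin{equation}\label{eq:bad}
\frac{f(x)\,f'(e)}{f'(x)\,f(e)} \in \rr.
\end{equation}
Put $N(x) = \{y \in B^* : y(x) = 1\}$.

We first show that the semialgebraic set
$Z = \{(x,y) : x \mbox{ is bad},\ y \in N(x)\}$ has real dimension at
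most $2d-2$. The face $N(x)$ is the convex hull of the functionals
$$a_C = \sum_{f \in C} \frac{|f(x)|}{f(x)}\, f, \qquad C \mbox{ tight at } x.$$
If their real span has dimension $h$, then $N(x)$ has dimension $h-1$.
Divide the bad points into finitely many connected semialgebraic
manifolds $M$. We can do this so that the tight sets and $h$ are
constant on each $M$, and one triple $(f,f',e)$ satisfies
(\ref{eq:bad}) throughout $M$.

Let $x \in M$. For tight $C$, the function $\sum_{g \in C}|g|$ is
constant on $M$, and its differential at $x$ is $\re a_C$. The argument
of $f/f'$ is also constant on $M$, and its differential at $x$ is
$\re b$, where
$$b = -i\left(\frac{f}{f(x)} - \frac{f'}{f'(x)}\right) \neq 0.$$
Take a representation of $x$. By (\ref{eq:align}), every $a_C$ is real
on all the vectors $\theta_{t,e'}e'$ with $e' \in I_t$, whereas $b$ is
purely imaginary on them. These vectors span $X$ over $\cc$, so $b$ is
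not in the real span of the $a_C$. Hence $\dim M \leq 2d - h - 1$, and
the part of $Z$ over $M$ has dimension at most $2d-2$, as claimed.

Next we find a useful point that is not bad. For a nonzero
$\ell \in X^*$, let $x$ maximize $|\ell q|$ on $B$, with its phase
chosen so that $\ell(x) > 0$. Then $\|x\| = 1$ and $q(x) \neq 0$. The
first order condition for a maximum says that
$$y = \frac{1}{m+1}\Big(\frac{\ell}{\ell(x)} + \sum_j \frac{g_j}{g_j(x)}\Big)$$
lies in $N(x)$. This equation expresses $\ell$ as a semialgebraic
function of $x$, $y$ and the positive number $\ell(x)$. So those $\ell$
for which $x$ can be bad form a set of dimension at most $2d-1$. Fix
$\ell$ outside this set, and let $x$ be the corresponding maximizer.

The set $\cF(x)$ spans $X^*$. Otherwise its elements are constant on a
complex line through $x$, and near $x$ this line lies in $B$. By the
maximum principle, $\ell q$ is a nonzero constant on the line. Then each
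of its linear factors is constant there, which is impossible because
$\cF$ spans $X^*$.

Finally take a representation of $x$, and let $U$ be the union of its
sets $I_t$. As $x$ is not bad, (\ref{eq:align}) shows that for each
$e \in U$ at most one element of $\cF(x)$ is nonzero at $e$. There is
exactly one, since $\cF(x)$ spans. Each element of $\cF(x)$ is nonzero
somewhere on $U$, since $U$ spans. It follows that $\cF(x)$ is linearly
independent, and hence a basis, and that the elements of $U$ are
multiples of the vectors of the dual basis. They are nonproportional
and span $X$, so $U$ and $\cF(x)$ are the required bases.
\end{proof}

After adjusting phases we have $f_k(e_k) = 1$, and we use these bases
as coordinates on $X$ and $X^*$. Let $\cI_1$ and $\cC_1$ consist of the
members of $\cI$ and $\cC$ that are contained in the two bases. We
regard them as families of subsets of $[d]$, and identify subsets with
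their indicator vectors. Each family covers $[d]$, and by
(\ref{eq:one}) we have $|I \cap C| = 1$ for $I \in \cI_1$ and
$C \in \cC_1$. For $\xi \in \rr^d$ write
$\xi(C) = \sum_{k \in C}\xi_k$. Call a vector \emph{positive} if all
its coordinates are positive.

\begin{lemma}\label{lem:face}
A positive vector $\xi$ with $\xi(C) = 1$ for all $C \in \cC_1$ lies in
$\conv(\cI_1)$. A positive vector $\eta$ with $\eta(I) = 1$ for all
$I \in \cI_1$ lies in $\conv(\cC_1)$.
\end{lemma}

\begin{proof}
By duality it is enough to prove the first statement. Let $\Phi$ be the
convex set of all such $\xi$. The positive vectors of $\conv(\cI_1)$
form a nonempty subset which is closed in $\Phi$. We show that it is
also open in $\Phi$.

Let $\xi \in \conv(\cI_1)$ and $\eta \in \conv(\cC_1)$ be positive.
Choose $\theta_1, \ldots, \theta_d$ of modulus one so that, for
$k \neq l$, $f \in \cF$ and $e \in \cE$, none of the ratios
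$$\frac{\theta_k f(e_k)}{\theta_l f(e_l)}, \qquad
\frac{\bar\theta_k f_k(e)}{\bar\theta_l f_l(e)}$$
is a nonzero real number. Put $x = \sum \theta_k\xi_k e_k$ and
$y = \sum \bar\theta_k \eta_k f_k$. Then $x \in B$, $y \in B^*$ and
$y(x) = 1$. The vector $x$ has a representation in which every $e_k$
occurs, always with phase $\theta_k$. By (\ref{eq:align}), an element
of a set tight at $x$ is nonzero at only one $e_k$, so it equals $f_k$.
Thus every set tight at $x$ is in $\cC_1$. Dually, every set tight at
$y$ is in $\cI_1$.

Let $\xi' \in \Phi$ be close to $\xi$, and put
$x' = \sum \theta_k \xi'_k e_k$. The sets in $\cC_1$ give the value $1$
at $x'$, and the other sets in $\cC$ still give values below $1$. So
$\|x'\| = 1$. Moreover $y(x') = \sum \eta_k\xi'_k = 1$. In a
representation of $x'$ we therefore have $y(v_t) = 1$ for all $t$. This
makes $I_t$ tight at $y$, so $I_t \in \cI_1$. As $\eta$ is positive, it
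also forces $v_t = \sum_{k \in I_t}\theta_k e_k$. Hence
$\xi' \in \conv(\cI_1)$.
\end{proof}

The last step is a factorization of the kind found by Lozanovskii
\cite{Loz}, and used for perfect graphs in \cite{CKLMS}.

\begin{lemma}\label{lem:fact}
For every positive $c \in \rr^d$ with $\sum c_k = 1$, there are
$\xi \in \conv(\cI_1)$ and $\eta \in \conv(\cC_1)$ with
$\xi_k\eta_k = c_k$ for all $k$.
\end{lemma}

\begin{proof}
Let $\xi$ maximize $\sum c_k \log \xi_k$ on the polytope
$$\{\xi \geq 0 : \xi(C) = 1 \mbox{ for all } C \in \cC_1\}.$$
This polytope contains $\cI_1$, so it has a positive point. Hence $\xi$
is positive, and $\xi \in \conv(\cI_1)$ by Lemma \ref{lem:face}. Being
positive, $\xi$ is in the relative interior of the polytope. So the
gradient $\eta = (c_k/\xi_k)_k$ is constant on the polytope as a linear
functional, with value $\sum \eta_k\xi_k = 1$. In particular
$\eta(I) = 1$ for all $I \in \cI_1$, and Lemma \ref{lem:face} applies
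again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
We use the following theorem of Chv\'atal \cite{Ch} and Padberg
\cite{Pad}. Let a family of sets cover $[d]$, with no member containing
another. The polytope of vectors $\xi \geq 0$ with $\xi(C) \leq 1$ for
all members $C$ is integral if and only if the members are the maximal
cliques of a perfect graph.

Assume (\ref{eq:mcg}), and put
$$K = \Big\{x : \sum_{k \in C}|x_k| \leq 1 \mbox{ for } C \in \cC_1\Big\},
\qquad
K' = \Big\{y : \sum_{k \in I}|y_k| \leq 1 \mbox{ for } I \in \cI_1\Big\}.$$
Then $B \subseteq K$ and $B^* \subseteq K'$. Let $x \in K$ and
$y \in K'$ have no zero coordinate, and put $s = \sum |x_ky_k|$. Apply
Lemma \ref{lem:fact} with $c_k = |x_ky_k|/s$. By concavity of the
logarithm,
\begin{align*}
\log s &= \sum c_k \log\frac{|x_k|}{\xi_k} + \sum c_k \log\frac{|y_k|}{\eta_k} \\
&\leq \log \sum \eta_k|x_k| + \log \sum \xi_k |y_k| \leq 0.
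\end{align*}
By continuity, $|y(x)| \leq 1$ for all $x \in K$ and $y \in K'$. Hence
$B = K$ and $B^* = K'$.

The second equality says that $B$ is the convex hull of the tori $T(I)$
with $I \in \cI_1$. So the polytope of nonnegative points of $K$ is the
convex hull of the subsets of members of $\cI_1$, and it is integral.
No member of $\cC_1$ or $\cI_1$ contains another, because their tori
consist of extreme points. Therefore $\cC_1$ is the family of maximal
cliques of a perfect graph, and $\cI_1$ is its family of maximal stable
sets. We have already seen that $|I \cap C| = 1$.

Conversely, take a graph as in the theorem. The dual ball is the convex
hull of the tori of the maximal cliques. By integrality, the ball is
the convex hull of the tori of the maximal stable sets. Two such sets
meet in exactly one vertex, so (\ref{eq:mcg}) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
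Let $|\cdot|$ be an inner product norm, and put $R = \max_V |v|$ and
$R' = \max_A |a|$. Averaging $|v|^2$ over $T(I)$ gives
$\sum_{k \in I}|e_k|^2 \leq R^2$ for $I \in \cI_1$. Likewise
$\sum_{k \in C}|f_k|^2 \leq R'^2$ for $C \in \cC_1$. Take $\xi$ and
$\eta$ from Lemma \ref{lem:fact} with all $c_k = 1/d$. Since
$|e_k|\,|f_k| \geq f_k(e_k) = 1$, the Cauchy--Schwarz inequality gives
$$RR' \geq \Big(\sum \xi_k|e_k|^2\Big)^{1/2}\Big(\sum \eta_k |f_k|^2\Big)^{1/2}
\geq \sum \sqrt{\xi_k\eta_k} = \sqrt d. \qedhere$$
\end{proof}

\section{Applications to isometric copies of $\ell_1^k$}

Lov\'asz \cite{Lov} proved that the clique number and the stability
number of a perfect graph on $d$ vertices have product at least $d$. In
the spaces of Theorem \ref{thm:class}, a clique of size $k$ spans a
copy of $\ell_1^k$ in $X$, and a stable set of size $k$ spans one in
$X^*$. A real space of numerical index one need not come from a graph,
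but we now show that the inequality survives up to a constant.

\begin{definition}
For a real space $X$ of numerical index one, let $\kappa(X)$ be the
largest $k$ for which there are $v_1, \ldots, v_k \in V$ with
$\|\sum t_iv_i\| = \sum |t_i|$ for all $t \in \rr^k$.
\end{definition}

The condition means that the elements of $A$ take all $2^k$ sign
patterns on $v_1, \ldots, v_k$. Dually, $\kappa(X^*)$ is the
Vapnik--Chervonenkis dimension of $V$, viewed as a class of $\pm 1$
valued functions on $A$.

\begin{theorem}\label{thm:lov}
There is an absolute constant $c > 0$ such that every real
$d$-dimensional space of numerical index one satisfies
$\kappa(X)\,\kappa(X^*) \geq c\,d$. In particular, $X$ or $X^*$
contains an isometric copy of $\ell_1^k$ with $k \geq \sqrt{cd}$.
\end{theorem}

A bound weaker by a factor $\log^2 d$ follows from the Sauer--Shelah
lemma and the vertex and facet inequality of Figiel, Lindenstrauss and
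Milman \cite{FLM}. Lemma \ref{lem:vor} is what removes the logarithms.

\begin{proof}
Below, $c_1, c_2, \ldots$ are positive absolute constants. Following
Kiefer and Wolfowitz \cite{KW}, choose a probability measure $\nu$ on
$A$ which maximizes the determinant of
$\Sigma = \sum_a \nu(a)\,aa^T$, and choose coordinates in which
$\Sigma$ is the identity. For $a \in A$, the derivative of
$\log\det((1-t)\Sigma + t\,aa^T)$ at $t = 0$ is $|a|^2 - d$. So
$|a|^2 \leq d$, and Lemma \ref{lem:vor} gives
\begin{equation}\label{eq:low}
\vol(B) \geq (2/d)^d \det L'.
\end{equation}

In these coordinates, the Euclidean distance between two vertices is
their distance in $L_2(\nu)$ as functions on $A$. A class of $\pm 1$
valued functions of Vapnik--Chervonenkis dimension $k$ is covered by
$(4/\varepsilon)^{c_1k}$ balls of radius $\varepsilon$ in $L_2(\nu)$,
for $0 < \varepsilon < 2$. Dudley's entropy integral then gives
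$$\mathbb{E}\max_{v \in V}\langle g,v\rangle \leq c_2\sqrt{\kappa(X^*)}$$
for a standard Gaussian vector $g$. Both results are due to Dudley; see
\cite[Sections 8.1 and 8.3]{Ver}. By Urysohn's inequality \cite{Sch},
the left side is at least
$(\vol(B)/\omega_d)^{1/d}\,\mathbb{E}|g|$. Hence
$\vol(B)^2 \leq (c_3\,\kappa(X^*)/d^2)^d$. Combining this with
(\ref{eq:low}),
$$\vol(B)\det L' \leq (d/2)^d\,\vol(B)^2 \leq (c_4\,\kappa(X^*)/d)^d.$$

The left side does not depend on the coordinates. Multiply this
inequality by the corresponding one for $X^*$ and use Lemma
\ref{lem:det}, to get
$$\vol(B)\,\vol(B^*) \leq \big(c_4^2\,\kappa(X)\,\kappa(X^*)/d^2\big)^d.$$
The theorem of Bourgain and Milman \cite{BM} states that the left side
is at least $(c_5/d)^d$, and the result follows.
\end{proof}

\begin{example}
Theorem \ref{thm:lov} is sharp up to the constant, as the following
spaces from \cite{FLM} show. Let $X_0 = \rr$ and
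$X_{j+1} = \ell_1^2(\ell_\infty^2(X_j))$, so that $d = 4^j$. Condition
(\ref{eq:mcg}) is preserved at each step, while $|V|$ is replaced by
$2|V|^2$ and $|A|$ by $4|A|^2$. Thus
$\kappa(X_j) \leq \log_2|A| \leq 3\sqrt d$ and
$\kappa(X_j^*) \leq \log_2|V| \leq 2\sqrt d$.
\end{example}

Theorem \ref{thm:main} determines the order of the distance over the
reals, and its exact value over the complex numbers. This leaves the
following:

\begin{problem}
Determine the infimum of $\dist(X,\ell_2^d)/\sqrt d$ over all $d$ and
all real $d$-dimensional spaces of numerical index one.
\end{problem}

The infimum lies between $2/\sqrt{\pi e}$ and $1$, and we do not know
whether it equals $1$. A natural place to look for a smaller value is
among the centrally symmetric compressed polytopes that have few
symmetries and no $1$-unconditional basis.

\end{document}
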